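# Reading the log-gamma polymer backwards: a short proof of the point-to-line Whittaker formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisi and Zygouras expressed the Laplace transforms of three point-to-line log-gamma partition functions through orthogonal Whittaker functions, using the geometric RSK correspondence. We prove all three formulas, for the full parameter range, without that correspondence. We write down the joint density of the point-to-point partition functions and regroup its factors. Read backwards, the density contains a smaller log-gamma polymer, and induction finishes the proof. The same argument gives the symplectic Schur formulas for last passage percolation.

## 1. The theorem

In Sections 1–4, integrals run over positive variables and densities refer to $d^\times t=\prod_v dt_v/t_v$. All integrands are nonnegative, so Tonelli's theorem justifies every change in the order of integration. The Gamma$(\theta,1)$ law has density
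$$g_\theta(x)=x^\theta e^{-x}/\Gamma(\theta).$$

**Polymers.** Let $D\subset\mathbb Z_{>0}^2$ be a finite set containing $(1,1)$. Write $u\to v$ if $u,v\in D$ and $v-u$ is $(1,0)$ or $(0,1)$. Given parameters $\theta_v>0$, take independent weights with $1/W_v\sim\text{Gamma}(\theta_v,1)$, and put
$$Z_v=\sum_{(1,1)=v_1\to\cdots\to v_n=v}W_{v_1}\cdots W_{v_n},\qquad C=\prod_{v\in D}\Gamma(\theta_v).$$

Fix $N\ge1$, $\alpha,\beta\in\mathbb R_{>0}^N$ and $\gamma\ge0$. Write $k^*=2N+1-k$, and let $\Delta=\{(i,j):i+j\le 2N+1\}$ be the staircase. The three models are as follows.

| Model | $D$ | $\theta_{ij}$ for $i,j\le N$ | for $j>N$ | for $i>N$ |
|---|---|---|---|---|
| flat | $\Delta$ | $\alpha_i+\beta_j+\gamma$ | $\alpha_i+\alpha_{j^*}$ | $\beta_{i^*}+\beta_j$ |
| half-flat | $\Delta\cap\{i\le N\}$ | $\alpha_i+\beta_j$ | $\alpha_i+\alpha_{j^*}$ | no cells |
| restricted | $\Delta\cap\{i\le j\}$ | $\alpha_i+\alpha_j+2\gamma$ if $i<j$; $\ \alpha_i+\gamma$ if $i=j$ | $\alpha_i+\alpha_{j^*}$ | no cells |

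In each model let $L=D\cap\{i+j=2N+1\}$. The sum $\sum_{v\in L}Z_v$ is denoted by $Z^{\rm flat}$, $Z^{\rm half}$ or $Z^{\rm res}$ respectively.

**Whittaker functions.** We use the integral definitions of [Gi, GLO], exactly as in [B]. For an array $z=(z_{pq})$ with $n$ rows, let $|z_p|$ be the product of row $p$, with $|z_0|=1$. Put
$$H(z)=\sum_{p<n}\sum_q\Big(\frac{z_{p+1,q+1}}{z_{pq}}+\frac{z_{pq}}{z_{p+1,q}}\Big),$$
where $q$ runs over the entries of row $p$ and a missing entry counts as $1$. Define
$$\Psi^{\mathfrak{so}_{2N+1}}_\alpha(x)=\int\prod_{k=1}^N\Big(\frac{|z_{2k-1}|^2}{|z_{2k-2}|\,|z_{2k}|}\Big)^{\alpha_k}e^{-H(z)}\,d^\times z,$$
$$\Psi^{\mathfrak{gl}_N}_\beta(x)=\int\prod_{k=1}^N\Big(\frac{|z_k|}{|z_{k-1}|}\Big)^{\beta_k}e^{-H(z)}\,d^\times z .$$
In the first integral $n=2N$ and row $p$ has $\lceil p/2\rceil$ entries. In the second $n=N$ and row $p$ has $p$ entries. In both, the last row is fixed at $x\in\mathbb R_{>0}^N$ and the other rows are integrated. Write $|x|=x_1\cdots x_N$.

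**Theorem 1** ([BZ]; [B, Theorems 2.5, 2.9, 2.14]). *For every $r>0$, with $C$ the constant of the model concerned,*
$$\mathbb E\,e^{-rZ^{\rm flat}}=\frac{r^{\sum_k(\alpha_k+\beta_k+\gamma)}}{C}\int e^{-rx_1}\,|x|^\gamma\,\Psi^{\mathfrak{so}_{2N+1}}_\alpha(x)\,\Psi^{\mathfrak{so}_{2N+1}}_\beta(x)\,d^\times x,\tag{1}$$
$$\mathbb E\,e^{-rZ^{\rm half}}=\frac{r^{\sum_k(\alpha_k+\beta_k)}}{C}\int e^{-rx_1}\,\Psi^{\mathfrak{so}_{2N+1}}_\alpha(x)\,\Psi^{\mathfrak{gl}_N}_\beta(x)\,d^\times x,\tag{2}$$
$$\mathbb E\,e^{-rZ^{\rm res}}=\frac{r^{\sum_k(\alpha_k+\gamma)}}{C}\int e^{-rx_1}\,|x|^\gamma\,\Psi^{\mathfrak{so}_{2N+1}}_\alpha(x)\,d^\times x.\tag{3}$$

This is the main theorem of [B]. The contour integrals and scaling limits in [B] are deduced from it and from its zero-temperature version. We do not revisit those deductions.

## 2. Earlier proofs and what is new

The simplest earlier proof I know is that of [BZ, B]. Barraquand and Wang [BW] follow the same method in their extension to trapezoids. It rests on Kirillov's geometric RSK correspondence, in the local-move form of O'Connell, Seppäläinen and Zygouras [OSZ], extended to Young diagrams by Nguyen and Zygouras [NZ]. That proof has four parts:

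1. Construct a bijection of arrays by composing on the order of $N^3$ local birational moves.
2. Prove four properties of it: a partition function identity, row and column product identities, an energy identity, and preservation of volume.
3. For (3), pass to a symmetric environment with halved diagonal weights, and prove a second volume theorem for symmetric arrays.
4. Invert the variables and recognise the Whittaker integrals.

Other routes to Whittaker-type measures construct Markov dynamics on multilayer arrays. They use intertwining relations [COSZ] or local Cauchy and Littlewood identities [BCY].

**The new contribution is to replace parts 1–3 by one factorisation of an explicit density**, equation (8) below. It shows that the density of the partition functions on the rim of a diagram is an elementary factor times a Laplace transform of a smaller polymer. No insertion algorithm, local move, intertwining relation or Whittaker function identity is used. The restricted model is handled in its own environment by the same computation.

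The resulting Proposition 2 is known through geometric RSK; the novelty is its proof. Part 4 is a comparison with definitions, and there we follow [BZ].

The ingredients have precedents, although we invoke no result from them:

- Reading the polymer recursion backwards is the time reversal behind the Burke property of stationary models [BCS, Se].
- FitzGerald and Warren [FW] work with the law of the whole field of partition functions.
- The forward and backward recursions are birational forms of Stanley's transfer maps [St], which together describe rowmotion [EP]. On rectangles, the telescoping in (6) corresponds to the rotation of the Stanley–Thomas word [JR]. Johnson and Liu [JL] relate rowmotion to RSK.

To my knowledge, these ideas have not previously been used to derive the Whittaker formulas.

## 3. Peeling off the rim

Let $D=\lambda$ be a nonempty Young diagram, with row lengths $\lambda_i$ and column lengths $\lambda'_j$. Suppose that $\theta_{ij}=a_i+b_j>0$ on $\lambda$, where the $a_i$ and $b_j$ are real. Put
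$$\delta=(1,1),\qquad \lambda^\circ=\{u\in\lambda:u+\delta\in\lambda\},\qquad R=\lambda\setminus\lambda^\circ .$$
The *rim* $R$ consists of the last cell of each diagonal, and $\lambda^\circ$ is again a Young diagram. An arrow that starts in $R$ ends in $R$.

For a positive array $t$ on $\lambda$, let $\pi_k=\prod_{j-i=k}t_{ij}$, with empty products equal to $1$. Define
$$\mathcal E(t)=\frac1{t_{11}}+\sum_{u\to v}\frac{t_u}{t_v},\qquad 
M(t)=\prod_{\text{rows }i}\Big(\frac{\pi_{\lambda_i-i+1}}{\pi_{\lambda_i-i}}\Big)^{a_i}\prod_{\text{columns }j}\Big(\frac{\pi_{j-\lambda'_j-1}}{\pi_{j-\lambda'_j}}\Big)^{b_j}.$$

**Proposition 2.** *(a) For every measurable $F\ge0$,*
$$C\;\mathbb E\,F(Z|_R)=\int F(t|_R)\,M(t)\,e^{-\mathcal E(t)}\,d^\times t.\tag{4}$$

*(b) Let $\lambda$ be symmetric and $D=\lambda\cap\{i\le j\}$, with positive parameters $\theta_{ii}=a_i$ and $\theta_{ij}=a_i+a_j$ for $i<j$. Then (4) holds with cells, arrows and rim restricted to $D$. Here $M$ is evaluated with $b=0$ on the symmetric extension of $t$.*

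**Proof of (a).** Give $\lambda^\circ$ the shifted parameters $a^\circ_i=a_{i+1}$ and $b^\circ_j=b_{j+1}$, so that $\theta^\circ_u=\theta_{u+\delta}$. Let $W^\circ,Z^\circ,C^\circ,M^\circ,\mathcal E^\circ$ refer to this smaller polymer. Put
$$A_v(t)=\sum_{u:\,u\to v}t_u\quad(\text{except that }A_{11}=1),\qquad B_u(t)=\sum_{v:\,u\to v}\frac1{t_v},$$
and write $y=t|_R$.

*Step 1: the density, read forwards.* We have $Z_v=W_vA_v(Z)$. Reveal the cells in order of increasing $i+j$. Given the earlier values, $A_v(Z)/Z_v$ is Gamma$(\theta_v,1)$. Since $dx/x$ is invariant under scaling and inversion, the array $(Z_v)_{v\in\lambda}$ has density
$$p(t)=\prod_{v\in\lambda}g_{\theta_v}(A_v/t_v).$$

*Step 2: regrouping.* Set $t_{ij}=1$ when $i=0$ or $j=0$, and let
$$c_{ij}=\frac{t_{i-1,j}\,t_{i,j-1}}{t_{i-1,j-1}\,t_{ij}}.$$
In the first row and column, $A_v/t_v=c_v$. The other cells are the $v=u+\delta$ with $u\in\lambda^\circ$. The two predecessors of such a cell $v$ are the two successors of $u$. Hence the identity $x+x'=xx'(1/x+1/x')$ gives
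$$A_v/t_v=c_v\cdot t_uB_u.\tag{5}$$
The $c_{ij}$ telescope along rows and along columns, so
$$\prod_{(i,j)\in\lambda}c_{ij}^{\,a_i+b_j}=\prod_i\Big(\frac{t_{i-1,\lambda_i}}{t_{i,\lambda_i}}\Big)^{a_i}\prod_j\Big(\frac{t_{\lambda'_j,j-1}}{t_{\lambda'_j,j}}\Big)^{b_j}=:m(y).\tag{6}$$
Every cell of $\lambda$ that survives in (6) lies in $R$. Finally, grouping arrows by their starting points instead of their endpoints gives
$$\sum_v\frac{A_v}{t_v}=\mathcal E(t)=\frac1{t_{11}}+\sum_{u\in\lambda^\circ}t_uB_u+\mathcal E_R(y),\qquad \mathcal E_R(y):=\sum_{u\to v,\ u\in R}\frac{y_u}{y_v}.\tag{7}$$
Substituting (5)–(7) into $p$, we obtain
$$C\,p(t)=C^\circ\,m(y)\,e^{-\mathcal E_R(y)}\cdot e^{-1/t_{11}}\prod_{u\in\lambda^\circ}g_{\theta^\circ_u}(t_uB_u).\tag{8}$$
If $\lambda^\circ$ is empty, then $m=M$ and (8) proves (4). Assume from now on that $\lambda^\circ$ is nonempty.

*Step 3: the density, read backwards.* Fix $y$. Define a random array $T$ by $T|_R=y$ and, in order of decreasing $i+j$,
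$$\frac1{T_u}=W^\circ_u\sum_{v:\,u\to v}\frac1{T_v}\qquad(u\in\lambda^\circ).$$
Then $T_uB_u(T)=1/W^\circ_u$. As in Step 1, the last product in (8) is therefore the density of $T|_{\lambda^\circ}$.

Expanding the recursion along paths from $(1,1)$ to their first visit to $R$ gives
$$\frac1{T_{11}}=J(Z^\circ,y),\qquad J(\xi,y):=\sum_{\substack{u\to v\\ u\in\lambda^\circ,\ v\in R}}\frac{\xi_u}{y_v}.$$
Now integrate (8) over the variables in $\lambda^\circ$. The density $p_R$ of $Z|_R$ satisfies
$$\boxed{\,C\,p_R(y)=m(y)\,e^{-\mathcal E_R(y)}\cdot C^\circ\,\mathbb E\,e^{-J(Z^\circ,\,y)}.}\tag{9}$$

*Step 4: induction on the number of cells.* If $u+\delta\in\lambda^\circ$, then every successor of $u$ lies in $\lambda^\circ$. So $J(\xi,y)$ involves only the values of $\xi$ on the rim of $\lambda^\circ$, and the induction hypothesis applies to the expectation in (9):
$$C\,p_R(y)=\int m(y)\,M^\circ(\xi)\;e^{-\mathcal E_R(y)-J(\xi,y)-\mathcal E^\circ(\xi)}\,d^\times\xi .$$
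Let $t$ now be the array equal to $\xi$ on $\lambda^\circ$ and to $y$ on $R$. The exponent is $-\mathcal E(t)$, since it counts $1/t_{11}$ and each arrow once.

It remains to see that $m(y)M^\circ(\xi)=M(t)$. In the factor of $M$ for row $i$, the last entries of the two diagonals give the factor of $m$ for row $i$. If $i=1$ or $\lambda_i=1$, nothing remains. Otherwise $\lambda^\circ_{i-1}=\lambda_i-1$, and what remains is the factor of $M^\circ$ for row $i-1$. Columns behave in the same way. This proves (4). ∎

**Proof of (b).** Repeat the proof using only cells and arrows of $D$, with $c_{ij}$ computed from the symmetric extension of $t$. Two points need checking.

First, for $v=(i,i)=u+\delta$ we have $A_v=t_{i-1,i}$, $B_u=1/t_{i-1,i}$ and $c_v=t_{i-1,i}^2/(t_ut_v)$. So (5) still holds.

Second, $c_{ij}=c_{ji}$ gives
$$\prod_{v\in D}c_v^{\theta_v}=\prod_{(i,j)\in\lambda}c_{ij}^{a_i},$$
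which is (6) with $b=0$.

The smaller polymer on $\lambda^\circ\cap\{i\le j\}$ is again of type (b), so the induction is unchanged. ∎

## 4. Proof of Theorem 1

The three models fit Proposition 2 with the following parameters, where $1\le k\le N$.

- **Flat**, part (a): $a_k=\alpha_k+\frac\gamma2$, $\ b_{k^*}=\alpha_k-\frac\gamma2$, $\ b_k=\beta_k+\frac\gamma2$, $\ a_{k^*}=\beta_k-\frac\gamma2$.
- **Half-flat**, part (a): $a_k=b_{k^*}=\alpha_k$, $\ b_k=\beta_k$.
- **Restricted**, part (b) with $\lambda=\Delta$: $a_k=\alpha_k+\gamma$, $\ a_{k^*}=\alpha_k-\gamma$.

Since $L\subset R$, we may take $F=\exp(-r\sum_{v\in L}t_v)$ in (4). Substitute $t_v=1/(rs_v)$. This preserves $d^\times t$, and
$$\mathcal E(t)+r\sum_{v\in L}t_v=rs_{11}+\sum_{u\to v}\frac{s_v}{s_u}+\sum_{v\in L}\frac1{s_v}.\tag{10}$$
Put $x_q=s_{qq}$. The first term of (10) produces $e^{-rx_1}$. For fixed $x$, the variables above and below the main diagonal separate.

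**Above the diagonal.** In all three models set
$$z_{pq}=s_{q,\,q+2N-p}\qquad(1\le p\le 2N,\ \ 1\le q\le\lceil p/2\rceil).$$
The last row of $z$ is $x$. The arrows in this half contribute the ratios $z_{pq}/z_{p+1,q}$ and $z_{p+1,q+1}/z_{pq}$ to (10). The cells of $L$ in this half contribute the terms $1/z_{2k-1,k}$. The total is $H(z)$.

The ratios in $M$ belonging to row $k$ and column $k^*$ become $r|z_{2k-1}|/|z_{2k-2}|$ and $|z_{2k-1}|/|z_{2k}|$. In the restricted model the second ratio comes from row $k^*$, by symmetry. Their exponents are $\alpha_k+\eta$ and $\alpha_k-\eta$, where $\eta=\gamma/2,\ 0,\ \gamma$ in the three models respectively. The product over $k$ is
$$r^{\sum_k(\alpha_k+\eta)}\,|x|^\eta\prod_{k=1}^N\Big(\frac{|z_{2k-1}|^2}{|z_{2k-2}|\,|z_{2k}|}\Big)^{\alpha_k}.$$
Integrating the variables above the diagonal therefore gives
$$r^{\sum_k(\alpha_k+\eta)}\,|x|^\eta\,\Psi^{\mathfrak{so}_{2N+1}}_\alpha(x).\tag{11}$$

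**Below the diagonal.** In the restricted model there is nothing more, and (3) follows.

In the flat model the lower half is the transpose of the upper half. It gives (11) with $\beta$ in place of $\alpha$, and (1) follows.

In the half-flat model set $z'_{pq}=s_{q+N-p,\,q}$ for $1\le q\le p\le N$. The arrows in this half contribute $H(z')$, and column $k\le N$ contributes $(r|z'_k|/|z'_{k-1}|)^{\beta_k}$ to $M$. The integral is $r^{\sum_k\beta_k}\Psi^{\mathfrak{gl}_N}_\beta(x)$, and (2) follows. ∎

## 5. Zero temperature

The same proof gives the symplectic Schur formulas of [B, Sections 3.1–3.2], with no limiting argument.

Let $X$ be $\mathbb Z$ with counting measure or $\mathbb R$ with Lebesgue measure; integrals in this section refer to that measure. Let the $W_v$ be independent with densities $e^{-\theta_vw}\mathbf 1_{w\ge0}/\kappa(\theta_v)$, where $\kappa(\theta)$ is $(1-e^{-\theta})^{-1}$ or $\theta^{-1}$ respectively. Put $C=\prod_v\kappa(\theta_v)$. Let $G_v$ be the maximal sum of weights along a path from $(1,1)$ to $v$, and let $\tau=\max_{v\in L}G_v$.

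Define $\mathsf{Sp}_\alpha(x)$ and $\mathsf S_\beta(x)$ like the two Whittaker functions, using arrays $z$ with entries in $X$ and making two changes:

- Evaluate the monomial at the array $e^z$.
- Replace $e^{-H}$ by the indicator of the inequalities $z_{p+1,q+1}\le z_{pq}\le z_{p+1,q}$, with missing entries equal to $0$.

For $X=\mathbb Z$ these are the Gelfand–Tsetlin definitions of the symplectic Schur function $\mathrm{sp}_x(e^\alpha)$ and the Schur function $\mathrm s_x(e^\beta)$. For $X=\mathbb R$ they are the continuous versions used in [B].

**Theorem 3.** *Take $\gamma=0$ and $h\in X$ with $h\ge0$. Integrating over $h\ge x_1\ge\dots\ge x_N\ge0$, we have*
$$\mathbb P(\tau^{\rm flat}\le h)=\frac{e^{-h\sum_k(\alpha_k+\beta_k)}}C\int\mathsf{Sp}_\alpha(x)\,\mathsf{Sp}_\beta(x)\,dx,$$
$$\mathbb P(\tau^{\rm half}\le h)=\frac{e^{-h\sum_k(\alpha_k+\beta_k)}}C\int\mathsf{Sp}_\alpha(x)\,\mathsf S_\beta(x)\,dx,$$
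$$\mathbb P(\tau^{\rm res}\le h)=\frac{e^{-h\sum_k\alpha_k}}C\int\mathsf{Sp}_\alpha(x)\,dx .$$

In the discrete case, [B] writes these in the variables $e^{-\alpha},e^{-\beta}$, using the classical invariance of symplectic characters under inversion of their variables.

**Proof.** Put $A_v=\max_{u\to v}t_u$, with $A_{11}=0$, and $B_u=\min_{u\to v}t_v$. The array $G$ has density
$$C^{-1}\chi(t)\prod_ve^{-\theta_v(t_v-A_v)},\qquad \chi(t)=\mathbf 1_{t_{11}\ge0}\prod_{u\to v}\mathbf 1_{t_u\le t_v}.$$
Since $\max(x,x')+\min(x,x')=x+x'$, identity (5) becomes
$$e^{-(t_v-A_v)}=c_v(e^t)\,e^{-(B_u-t_u)}.$$
Identity (6) applies to $e^t$, and the factors of $\chi$ regroup as the terms of (7) did.

The backward recursion is $T_u=B_u(T)-W^\circ_u$. It gives $T_{11}=\min(y_v-G^\circ_u)$, the minimum being over arrows $u\to v$ from $\lambda^\circ$ to $R$. Thus $\mathbf 1_{T_{11}\ge0}$ is the product of the indicators $\mathbf 1_{G^\circ_u\le y_v}$ over these arrows. Step 4 now yields, in both cases of Proposition 2,
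$$C\;\mathbb E\,F(G|_R)=\int F(t|_R)\,M(e^t)\,\chi(t)\,dt .$$

Take $F=\prod_{v\in L}\mathbf 1_{t_v\le h}$ and substitute $t_v=h-s_v$. The monomials are those of Section 4, evaluated at $e^s$ with $r=e^{-h}$. The constraints become $x_1\le h$ together with the interlacing inequalities. The three formulas follow. ∎

## References

- [B] E. Bisi, *Random polymers via orthogonal Whittaker and symplectic Schur functions*, PhD thesis, University of Warwick, 2018. arXiv:1810.03734.
- [BCS] M. Balázs, E. Cator, T. Seppäläinen, *Cube root fluctuations for the corner growth model associated to the exclusion process*, Electron. J. Probab. 11 (2006).
- [BCY] G. Barraquand, I. Corwin, Z. Yang, *Stationary measures for integrable polymers on a strip*. arXiv:2306.05983.
- [BW] G. Barraquand, S. Wang, *An identity in distribution between full-space and half-space log-gamma polymers*. arXiv:2108.08737.
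- [BZ] E. Bisi, N. Zygouras, *Point-to-line polymers and orthogonal Whittaker functions*, Trans. Amer. Math. Soc. 371 (2019). arXiv:1703.07337.
- [COSZ] I. Corwin, N. O'Connell, T. Seppäläinen, N. Zygouras, *Tropical combinatorics and Whittaker functions*, Duke Math. J. 163 (2014). arXiv:1110.3489.
- [EP] D. Einstein, J. Propp, *Combinatorial, piecewise-linear, and birational homomesy for products of two chains*, Algebr. Comb. 4 (2021).
- [FW] W. FitzGerald, J. Warren, *Point-to-line last passage percolation and the invariant measure of a system of reflecting Brownian motions*. arXiv:1904.03253.
- [Gi] A. Givental, *Stationary phase integrals, quantum Toda lattices, flag manifolds and the mirror conjecture*, Amer. Math. Soc. Transl. Ser. 2, 180 (1997).
- [GLO] A. Gerasimov, D. Lebedev, S. Oblezin, *New integral representations of Whittaker functions for classical Lie groups*, Russian Math. Surveys 67 (2012).
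- [JL] J. Johnson, R. I. Liu, *Birational rowmotion and the octahedron recurrence*. arXiv:2204.04255.
- [JR] M. Joseph, T. Roby, *A birational lifting of the Stanley–Thomas word on products of two chains*. arXiv:2001.03811.
- [NZ] V.-L. Nguyen, N. Zygouras, *Variants of geometric RSK, geometric PNG and the multipoint distribution of the log-gamma polymer*. arXiv:1509.03515.
- [OSZ] N. O'Connell, T. Seppäläinen, N. Zygouras, *Geometric RSK correspondence, Whittaker functions and symmetrized random polymers*, Invent. Math. 197 (2014). arXiv:1210.5126.
- [Se] T. Seppäläinen, *Scaling for a one-dimensional directed polymer with boundary conditions*, Ann. Probab. 40 (2012).
- [St] R. Stanley, *Two poset polytopes*, Discrete Comput. Geom. 1 (1986).
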